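\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\coh}{\mathbf{Coh}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kv}{\mathcal{V}}
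\newcommand{\kw}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Derived categories and rationality of conic bundles]{Derived categories and rationality of conic bundles over arbitrary rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a standard conic bundle over any smooth rational surface is rational exactly when the derived category of its even Clifford algebra decomposes into exceptional objects and derived categories of curves. This was known for minimal surfaces. Moreover, a full decomposition is not needed: if this category contains the derived category of one curve of positive genus, then the conic bundle is rational.
\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal decompositions are expected to carry obstructions to rationality that are finer than those of Hodge theory. Conic bundles are a natural test. Let $\pi:X\to S$ be a standard conic bundle over a smooth projective rational surface, with discriminant curve $C$ and sheaf of even Clifford algebras $\kb_0$. Kuznetsov \cite{Ku} constructed a decomposition
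$$\Db(X)=\langle \Db(S,\kb_0),\pi^*\Db(S)\rangle .$$
The second component is generated by exceptional objects, so the first should decide whether $X$ is rational.

Bernardara and Bolognesi \cite[Thm.~1.2]{BB} confirmed this for minimal $S$: in that case $X$ is rational if and only if $\Db(S,\kb_0)$ decomposes into exceptional objects and derived categories of curves. They show that such a decomposition splits the intermediate Jacobian $J(X)$ into Jacobians of curves, and then apply a criterion of Shokurov \cite{Sh}. This route is closed for other surfaces, where $X$ can be irrational even if $J(X)=0$ \cite{Sa}. The missing invariant is the linear system $|2K_S+C|$. Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} recently proved Shokurov's conjecture that it is empty whenever $X$ is rational.

The problem is therefore to deduce the emptiness of $|2K_S+C|$ from the category. Its commutative analogue is Orlov's conjecture that a surface with a full exceptional collection is rational. Lin and Zhang \cite{LZ1,LZ2} proved that conjecture for several classes of collections, including those made of line bundles or of three blocks. Our results make no assumption on the objects or functors involved.

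\begin{theorem}\label{main1}
Let $\pi:X\to S$ be a standard conic bundle over a rational surface. If there is a fully faithful functor $\Db(\Gamma)\to\Db(S,\kb_0)$, where $\Gamma$ is a smooth projective curve of positive genus, then $X$ is rational.
\end{theorem}

Nothing is assumed about the orthogonal complement of $\Db(\Gamma)$. Under the same hypothesis, \cite[Prop.~4.4]{BB} gives only that $J(\Gamma)$ is a principally polarized factor of $J(X)$. So Theorem \ref{main1} goes further already for $S=\PP^2$. Our second result removes minimality from the criterion of \cite{BB}.

\begin{theorem}\label{main2}
Let $\pi:X\to S$ be a standard conic bundle over any rational surface. Then $X$ is rational if and only if there is a semiorthogonal decomposition
$$\Db(S,\kb_0)=\langle \Db(\Gamma_1),\ldots,\Db(\Gamma_k),E_1,\ldots,E_l\rangle ,$$
with smooth projective curves $\Gamma_i$, exceptional objects $E_j$, and $k,l\geq0$.
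\end{theorem}

The preprint \cite{CKPZ} is used only for the ``only if'' part of Theorem \ref{main2}. Both theorems concern $\Db(S,\kb_0)$. We do not know whether they hold for $\Db(X)$ itself.

Here is the idea of the proof. Call a subcategory \emph{small} if all its objects have locally free cohomology on one fixed dense open subset of $S$. Suppose that $K_S+\frac12C$ is pseudoeffective. We show that two small components generate a small subcategory, and that the derived category of a curve is small. Otherwise we find a family of objects with torsion along moving curves, which contains all local deformations of its members. This forces cohomology to vanish on those curves, and Riemann--Roch then makes $K_S+\frac12C$ negative on them. Finally, the monodromy of the discriminant cover prevents a small subcategory from containing a curve of positive genus.

Several ingredients are borrowed. Projections of general points were used by Kawatani and Okawa \cite{KO}, and our rigidity arguments are in the spirit of Mukai \cite{Mu}. We also use the dimension counts of Schofield \cite{Sc}, the stability of King \cite{Ki}, Langton's argument \cite{La}, and the passage from sheaves to quivers of \cite{ACK}.

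Section \ref{sec-prel} contains preliminaries, and Section \ref{sec-points} studies projections of points. Section \ref{sec-her} proves the main technical result, which is applied in Section \ref{sec-psef}. The theorems are deduced in Section \ref{sec-rat}.

\subsection*{Notations}
We work over $\CC$. Functors are derived, and $\Phi^!$ is the right adjoint of $\Phi$. We write $\Hom^i(A,B)=\Hom(A,B[i])$ and $\hom=\dim\Hom$. The symbol $S^\circ$ denotes a dense open subset of $S\setminus C$, which we shrink when needed. If $C=\emptyset$, then $X$ is rational and $\Db(S,\kb_0)\simeq\Db(S)$, so both theorems hold. We therefore assume $C\neq\emptyset$.

\section{Preliminaries}\label{sec-prel}

\subsection{Terminal orders}
The algebra $\kb=\kb_0$ is a terminal quaternion order, and every such order comes from a standard conic bundle \cite{Sa,CI1,CI2}. \'Etale locally it is
$$\mathrm{Mat}_2(\ko),\qquad \begin{pmatrix}\ko&\ko\\ x_1\ko&\ko\end{pmatrix},\qquad \ko\langle u,v\rangle/(u^2-x_1,\ v^2-x_2,\ uv+vu)$$
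at a point off $C$, at a smooth point of $C$ and at a node, respectively. Terminal orders in the same algebra are Morita equivalent \cite[Cor.~2.18]{CHI}. (This can be used in place of \cite[Lemma 3.2]{BB}, which is too strong as stated; see \cite{Ku2}.) Put
$$\bD=\Db(S,\kb),\qquad \kappa=K_S+\tfrac12C .$$
The Serre functor of $\bD$ is $\omega\otimes-[2]$, for an invertible bimodule $\omega$. Away from the nodes, $\omega=J^{-1}(K_S)$, where $J$ is the radical along $C$ and $J^2=\kb(-C)$.

A point $y\notin C$ supports one simple module $P_y$. A smooth point of $C$ supports two, $P_c$ and $P_{\bar c}$, indexed by its preimages in the discriminant cover $\tilde C\to C$. We shall often use that \emph{this cover is nontrivial over each irreducible component of $C$}.

We need Orlov's blow-up formula in the following form; compare \cite{VdB,BP}.

\begin{lemma}\label{blowup}
Let $\sigma:S'\to S$ be the blow-up of a point. There is a terminal order $\kb'\supset\sigma^*\kb$ such that $\kappa'-\sigma^*\kappa$ is effective and $\Db(S',\kb')=\langle E,\sigma^*\bD\rangle$, with $E$ exceptional.
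\end{lemma}

\begin{proof}
Let $e$ be the exceptional curve. We may work \'etale locally on $S$. Off $C$, take $\kb'=\sigma^*\kb$ and apply Orlov's formula.

At a smooth point of $C$, replace $x_1\ko$ by the ideal of the strict transform of $C$. Then $\sigma_*\kb'=\kb$. The kernel of $\sigma_*$ is generated by modules whose two components are sums of copies of $\ko_e(-1)$. The upper right matrix entry identifies these components. So the kernel is generated by the exceptional module $\binom{\ko}{\ko}\otimes\ko_e(-1)$.

At a node, $\kb$-modules are the $(\ZZ/2)^2$-equivariant sheaves on the plane with coordinates $\sqrt{x_1},\sqrt{x_2}$, twisted by the nontrivial cocycle. Blowing up the origin gives $\kb'$, which is ramified along $e$. The equivariant Orlov formula adds one exceptional object, since the twisted group algebra is $\mathrm{Mat}_2(\CC)$.

In the three cases, $\kappa'-\sigma^*\kappa$ equals $e$, $e/2$ and $e/2$.
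\end{proof}

\subsection{Families and local classes}
\'Etale locally on $S^\circ$ we identify $\kb$-modules with $\ko$-modules. Ranks, fibres $F(y)$ and local freeness refer to this identification. Families $Y_y$ indexed by $y\in S^\circ$ may be twisted by $\kb$.

The \emph{variation} of a family is the generic rank of its Kodaira--Spencer map. By generic smoothness, it is the codimension of the locus where $Y_y\simeq Y_p$, for general $p$. A family of variation zero is \emph{constant}. A family of modules is constant if $\hom(Y_p,Y_y)$ does not jump at $y=p$, because the identity then extends to nearby $y$.

A class in $\Hom^1(Y_0,Y)$ is \emph{local at} $z\in S$ if it comes from the local cohomology $H^1_z(R\mathcal{H}om(Y_0,Y))$. If $Y_0$ and $Y$ have direct summands near $z$, a local class between these summands defines such a class. A local class vanishes on $S\setminus\{z\}$. Hence its composite with a morphism to or from a shift of $P_y$ is zero for $y\neq z$.

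\subsection{General matrices}\label{sub-matrices}
Fix vector spaces $\Lambda_1,\ldots,\Lambda_r$ and positive integral weights $n_1,\ldots,n_r$. A \emph{representation} $Z$ consists of vector spaces $H_1,\ldots,H_r,W$ and maps $H_i\otimes\Lambda_i\to W$. Put $h(Z)=\sum n_i\dim H_i$ and $e(Z)=\dim W$. The slope of $Z$ is $h(Z)/e(Z)\in[0,\infty]$.

A \emph{matrix} of size $(a,b)$ is an element $\varphi\in\bigoplus_i\Lambda_i^{n_ia\times b}$. It induces a linear map
$$\varphi_Z:\bigoplus H_i^{n_ia}\longrightarrow W^b$$
of index $\theta(Z)=ah(Z)-be(Z)$.

\begin{lemma}\label{matrices}
Fix a rational number $\mu>0$ and a bound on dimensions. Let $a,b$ be large, with $b/a=\mu$, and let $Z$ be stable.
\begin{enumerate}
\item If the slope of $Z$ is not $\mu$, then $\varphi_Z$ has maximal rank for $\varphi$ outside a subset of codimension at least two.
\item If the slope is $\mu$, then $\det\varphi_Z=0$ is an integral hypersurface $\Delta_Z$. At its general point, the kernels of $\varphi_Z$ and of its transpose are lines. The components of their generators generate $Z$ and $Z^\vee$, respectively.
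\item In case {\rm(2)}, $\Delta_Z$ determines $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(q,\varphi)$ with $q\neq0$ and $\varphi_Z(q)=0$. If the components of $q$ generate $Z'\subset Z$, this imposes $be(Z')$ independent conditions on $\varphi$. The dimension of the space of such pairs therefore exceeds that of the space of matrices by at most $\theta(Z')+O(1)$. This is very negative if $Z'$ has slope less than $\mu$. Together with the transposed count, this proves (1).

In (2), only $Z'=Z$ remains. These pairs form an irreducible variety of the same dimension as the space of matrices, and $q$ can be rescaled. So the determinant is nonzero and its zero locus is irreducible. Now apply the count to $Z\oplus Z$, and to $Z\oplus Z_1$ for a stable $Z_1\not\simeq Z$ of slope $\mu$. Two vectors can be rescaled, so the locus of corank at least two and the intersection $\Delta_Z\cap\Delta_{Z_1}$ have codimension at least two. Finally, $\Delta_Z$ is reduced because $\varphi'\mapsto\varphi'_Z(q)$ is surjective.
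\end{proof}

\section{Projections of points}\label{sec-points}

\emph{In Sections \ref{sec-points}--\ref{sec-psef} we assume that $\kappa$ is pseudoeffective.} By Lemma \ref{blowup}, this persists under blow-ups.

\begin{lemma}\label{rigid}
Let $Y_p\in\bD$ depend algebraically, up to isomorphism, on a general point $p\in S$. Suppose that, for general $p$ and $p'$ (possibly equal), all classes in $\Hom^1(Y_{p'},Y_p)$ that are local at a point of $S^\circ\setminus\{p\}$ vanish. Then no cohomology sheaf of $Y_p$ has torsion along a curve $f_p$ through $p$. To exclude the fibres of a rational map to a curve, the hypothesis for $p'=p$ suffices.
\end{lemma}

\begin{proof}
Suppose that the subsheaf $G_p\subset H^j(Y_p)$ of sections supported on $f_p$ is generically nonzero, with $f_p$ irreducible. Complexes over a discrete valuation ring split. So $G_p[-j]$ is a direct summand of $Y_p$ near a general point of $f_p$.

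If two different curves $f_p,f_{p'}$ passed through a general point $z$, then $\sExt^1(G_{p'},G_p)_z\neq0$ would give a nonzero local class. Hence the $f_p$ are the fibres of a rational map to a curve $T$. Resolve this map on a blow-up $(S',\kb')$. The strict transform $f$ of $f_p$ is smooth and transversal to $C'$.

Let $I$ be the ideal of $f_p$ and let $k$ be maximal with $I^kG_p$ generically nonzero. Divide $G_p$ by the sections killed by $I^k$, pull back to $\kb'|_f$, and remove torsion. We obtain a bundle $G$ of some rank $\rho>0$, and $\sEnd\,G_p\to\sEnd\,G$ is onto near a general $z\in f$.

A polar part of $\sEnd\,G_p$ at $z$ defines a local class of $Y_p$. This class vanishes, so the polar part is that of an endomorphism of $Y_p$ over $S\setminus\{z\}$. Hence every polar part of $\sEnd\,G$ at $z$ is realized over $f\setminus\{z\}$. That is, $H^1(f,\sEnd\,G)=0$, and so $\chi(\sEnd\,G)>0$.

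For $c\in\tilde C'$ over a point of $f$, consider the multiplicity $m(p,c)$ of $P_c$ in $G/JG$. It is generically constant on each component of $S'\times_T\tilde C'$ that dominates $T$. These components are stable under the covering involution, because the general fibre of $S'\to T$ is irreducible. Thus $m(p,c)=m(p,\bar c)=\rho/2$. So $\sEnd\,G$ has colength $\rho^2/4$ in a maximal order at each point of $f\cap C'$, and
$$\chi(\sEnd\,G)=\rho^2(1-g(f))-\tfrac14\rho^2\,C'\cdot f=-\tfrac12\rho^2\,\kappa'\cdot f .$$
As $f$ is nef, this is not positive, a contradiction.
\end{proof}

\begin{definition}
An admissible subcategory of $\bD$ is \emph{small} if there is a dense open subset of $S$ on which all its objects have locally free cohomology.
\end{definition}

Let $B_y\to P_y$ be the right projection to an admissible subcategory $\bB$. Then $\Hom^*(Y,P_y)=\Hom^*(Y,B_y)$ for $Y\in\bB$. So $\bB$ is small if $B_y$ is constant. Conversely, if $B_p$ has locally free cohomology at $p$, the map $B_p\to P_p$ extends to nearby $y$ and gives $B_p\simeq B_y$. The same holds for left projections.

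\begin{proposition}\label{dichotomy}
If $\bD=\langle\bA,\bB\rangle$ and $\bB$ is not small, then $\bA$ is small. Moreover, near a general point $p$, the object $B_p$ is the direct sum of shifted free modules and of either $P_p$ or the complex $(x_1,x_2):\ko^2\to\ko$ in degrees $-1,0$. Here $x_1,x_2$ are coordinates at $p$.
\end{proposition}

\begin{proof}
Consider the triangle $B_p\xrightarrow{\lambda}P_p\xrightarrow{\nu}A_p$, and a tangent vector $v\in\Ext^1(P_p,P_p)$. We have $\Hom^1(B_p,B_p)=\Hom^1(B_p,P_p)$ and $\Hom^1(A_p,A_p)=\Hom^1(P_p,A_p)$. Under these identifications the two Kodaira--Spencer classes are $v\lambda$ and $\nu v$.

The map $v\mapsto\nu v$ is Serre dual to $\Hom^1(A_p,P_p)\to\Ext^1(P_p,P_p)$, whose image is the kernel of $v\mapsto v\lambda$. So the variations of $A_p$ and $B_p$ add up to two.

Suppose that $B_p$ has variation one. It is then constant along curves $f_p$. The dimension of $\Hom^*(B_p,P_y)=\Hom^*(B_p,B_y)$ jumps at $y=p$, and hence along $f_p$. So a cohomology sheaf of $B_p$ has torsion along $f_p$. This contradicts Lemma \ref{rigid}, which applies because $\Hom^1(B_{p'},B_p)=\Hom^1(B_{p'},P_p)$.

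Therefore $A_p$ is constant and $\bA$ is small. Near $p$, the object $A_p$ is a sum of shifted free modules, and $\nu$ is a vector in the fibre of $H^{-2}(A_p)$. The two local forms correspond to this vector being zero or not.
\end{proof}

The next lemma converts an isolated singularity into variation.

\begin{lemma}\label{moving}
Let $\kw$ be locally free on $S^\circ$. Let $\psi_p:K_p\otimes\kw\to F_p$ be a family of maps of locally free modules, where the $K_p$ are vector spaces. Suppose that $\coker\psi_p$ has a nonzero subsheaf supported at $p$, for general $p$. Then for $m\gg0$ and general $p_1,\ldots,p_m,y,y'$, no isomorphism $\kw(y)\to\kw(y')$ carries $\ker\psi_{p_i}(y)$ to $\ker\psi_{p_i}(y')$ for all $i$.
\end{lemma}

\begin{proof}
Regard the image of $\psi$ as a sheaf in both variables $(p,y)$. By generic flatness, its formation commutes with restriction to general slices in either direction. By hypothesis it is not locally free along the diagonal. So the rational map $p\mapsto\ker\psi_p(y)$ to the Grassmann bundle is not regular at $p=y$. On the other hand, $p\mapsto\ker\psi_p(y')$ is regular there.

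The linear maps $\kw(y)\to\kw(y')$ that respect the kernels for $p_1,\ldots,p_m$ form a vector space, which stabilizes as $m$ grows. They then respect the kernels for general $p$. An isomorphism among them would identify the two rational maps.
\end{proof}

\section{Functors from hereditary categories}\label{sec-her}

We consider a Fourier--Mukai functor $\Phi:\Db(\bH)\to\bD$ and a family $M_y\in\bH$, in one of two situations.

\begin{itemize}
\item[(A)] We are given $U,V\in\bD$. The category $\bH$ consists of representations of the Kronecker quiver with space of arrows $\Hom(U,V)$, and $\Phi$ sends the two projectives to $U$ and $V$. We put $M_y=H^0(\Phi^!P_y)$. We let $\Gamma$ be a point, and identify $\coh(\Gamma)$ with the sums of copies of the simple projective.
\item[(B)] We have $\bH=\coh(\Gamma)$ for a smooth projective curve $\Gamma$, and $M_y$ is a vector bundle which is a direct summand of $\Phi^!P_y$.
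\end{itemize}

Let $E_y\subset M_y$ be the largest subobject in $\coh(\Gamma)$. In both cases $\bH$ is hereditary and $M_y$ is a direct summand of $\Phi^!P_y$. So for $Y\in\bH$, the family $\RHom(Y,M_y)$ is locally a two-term complex of vector bundles on $S^\circ$. Its dual is locally a direct summand of $\Phi Y$, naturally in $Y$. We denote the cokernel of the dual complex by $\kf(Y)$. Its fibre at $y$ is $\Hom(Y,M_y)^\vee$.

\subsection{Frames}
A \emph{frame} is a list of inclusions $\kv_i\subset V_i$, for $1\leq i\leq r$, where $V_i\in\bH$ and $\kv_i$ is a vector bundle on $\Gamma$. Let $\bT$ be the abelian category of data
$$Y=\Big(H_1,\ldots,H_r,\ E,\ \bigoplus H_i\otimes\kv_i\to E\Big),$$
where the $H_i$ are vector spaces and $E\in\coh(\Gamma)$. We call $Y$ \emph{generated} if the map is onto, and denote its kernel by $\Rel Y$.

Pushing out along $\kv_i\subset V_i$ is an exact functor $\bT\to\bH$. Through it we define $\Phi Y$ and $\kf(Y)$. Its right adjoint sends $M_y$ to $(\Hom(V_i,M_y),E_y)$, which we again call $M_y$. There is a triangle
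\begin{equation}\label{adjunction}
\RHom_\bT(Y,M_y)\to\RHom_\bH(Y,M_y)\to\bigoplus\Ext^1(H_i\otimes V_i,M_y)[-1].
\end{equation}
In particular, $\Ext^1_\bT(Y,M_y)$ embeds in $\Hom^1(\Phi Y,P_y)$.

Fix a line bundle $L$ on $\Gamma$. Call a sheaf $E$ \emph{regular} if it is generated by maps from $L$ and $\Ext^1(L,E)=0$. The subsheaves of the $E_y$ generated by subspaces of $\Hom(V_1,M_y)$ form a bounded family. So their subquotients $E'/E''$ have finitely many numerical classes. We take $L$ so negative that $\kv_1$ and the $E_y$ are regular, as are the kernel and target of every surjection $\kv_1^d\to E$, where $d\leq2\hom(V_1,M_y)$ and $E$ has one of these classes or its double. This is possible because Quot schemes are of finite type. The pair $\kv_1\subset V_1$ and the bundle $L$ will stay fixed.

An object of $\bT$ gives a representation $(H_i,\Hom(L,E))$ in the sense of \S\ref{sub-matrices}, with $\Lambda_i=\Hom(L,\kv_i)$. Slopes refer to this representation. We use weights $n_1\gg\cdots\gg n_r$, so that slopes are compared lexicographically in all dimensions up to twice that of $M_y$. We also choose a threshold $t>0$ which is not a slope of $M_y$, with $t\gg n_2$ if $r>1$. Let
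$$N_y\subset M_y$$
be the step of the Harder--Narasimhan filtration with slopes greater than $t$.

A semistable representation of finite slope greater than $t$ has $H_1\neq0$, and remains semistable when $H_2,\ldots,H_r$ are forgotten. Its space $W$ is therefore generated by $H_1$. Suppose that all $\kv_i$ are regular. By the choice of $L$, the steps and factors of the Harder--Narasimhan and Jordan--H\"older filtrations of $N_y$ then come from generated objects of $\bT$, with $E$ and $\Rel$ regular. Morphisms between such objects are the same as morphisms of representations.

\begin{definition}\label{complete}
A frame, with its weights and threshold, is \emph{complete} if all $\kv_i$ are regular and there is $Q\in\bT$, with all slopes less than $t$, satisfying the following condition. If $Y_0,Y$ are generated and $\Hom(Y_0,Q)=0$, then every class in $\Hom^1(\Phi Y_0,\Phi Y)$ that is local at a point of $S^\circ$ comes from $\Ext^1_\bT(Y_0,Y)$.
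\end{definition}

\begin{theorem}\label{constant}
For a complete frame, the family $N_y$ is constant.
\end{theorem}

The rest of the section proves this. The proof is an induction in which the frame is enlarged as follows.

\begin{lemma}\label{enlarge}
Given a complete frame and $p_1,\ldots,p_m\in S^\circ$, put $N=\bigoplus N_{p_j}$. Add to the frame the inclusion $\Rel N\subset\bigoplus H_i(N)\otimes V_i$, with weight one. Multiply the old weights and $t$ by $n\gg0$. Then the new frame is complete. Its Harder--Narasimhan filtration refines the old one on $\Hom(L,E_y)$, and $e(N_y)$ is unchanged.
\end{lemma}

\begin{proof}
The last sentence holds because the new slope function, divided by $n$, is a small perturbation of the old one. Put $M=\bigoplus M_{p_j}$.

A generated object $Y'=(H'_i,E')$ of the new category defines a generated object $Y$ of the old one, with the same relations and with $H_i=H_i'\oplus H'_{r+1}\otimes H_i(N)$. The two have the same image in $\bH$, and there is an exact sequence
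$$0\to(H'_1,\ldots,H'_r,E')\to Y\to H'_{r+1}\otimes N\to0 .$$
This construction is left adjoint to the functor that adds the space $H_{r+1}=\bigoplus\Hom(H_i(N),H_i)$. Let $Q'$ be the image of $Q\oplus M/N$ under that functor. Since $\Hom(N,Q\oplus M/N)=0$, it has no nonzero subrepresentation with $e=0$. So its slopes are less than $nt$.

Suppose that $\Hom(Y_0',Q')=0$. A class local at $z\notin\{p_1,\ldots,p_m\}$ comes from some $\xi\in\Ext^1(Y_0,Y)$. By locality, the image of $\xi$ in $\Ext^1(Y_0,H'_{r+1}\otimes M)$ vanishes. Since $\Hom(Y_0,M/N)=0$, so does its image in $\Ext^1(Y_0,H'_{r+1}\otimes N)$.

Objects with $E=0$ are injective, so $\xi$ comes from an extension of $Y_0$ by $(0,E')$. Such extensions are classified by $\Hom(\Rel Y_0,E')$, and so are the extensions of $Y_0'$ by $(0,E')$. Hence the class comes from the new category.
\end{proof}

\begin{lemma}\label{point}
If the frame is complete and $N_y$ is not constant, then $\kf(N_p)$ has a nonzero subsheaf supported at $p$, for general $p$.
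\end{lemma}

\begin{proof}
Let $\lambda:\Phi N_p\to P_p$ correspond to $N_p\subset M_p$. We have $\Hom(N_{p'},Q\oplus M_p/N_p)=0$. So a local class $\eta\in\Hom^1(\Phi N_{p'},\Phi N_p)$ comes from $\Ext^1(N_{p'},N_p)$, which embeds in $\Ext^1(N_{p'},M_p)$. Therefore
\begin{equation}\label{detect}
\lambda\eta=0\quad\Longrightarrow\quad\eta=0 .
\end{equation}
By Lemma \ref{rigid}, $\kf=\kf(N_p)$ has no torsion along a curve through $p$. It is not free at $p$, since $N_y$ is not constant.

Suppose it is torsion free at $p$. Over the local ring, write $0\to\kf\to\ko^\rho\to T\to0$, with $T\neq0$ of finite length. The composites $\kf\to T\to\kf[1]$ are local classes. They span a subspace of $\Ext^1(\kf,\kf)$ isomorphic to
$$\Hom(\kf,T)/\mathrm{im}\Hom(\ko^\rho,T)=\Ext^1(T,T),$$
which has dimension $2\hom(T,T)$. But $\Ext^1(\kf,P_p)=\Ext^2(T,P_p)$ has dimension $\hom(P_p,T)\leq\hom(T,T)$. So $\lambda$ kills one of these nonzero classes. As $\kf$ has projective dimension one, it is a direct summand of $\Phi N_p$ near $p$. This contradicts \eqref{detect}.
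\end{proof}

\subsection{Stable factors}
Fix a complete frame. Let $R_y=N_y/N_y^+$ be the last Harder--Narasimhan factor of $N_y$. Suppose that its slope $\mu$ is finite, and write $\mu=b/a$ with $a,b$ large.

Let $\varphi$ be a matrix that is invertible on the general $R_y$. The corresponding map $L^b\to\bigoplus\kv_i^{n_ia}$ is injective: its kernel is a subbundle killed by all maps from $L^b$ to a nonzero regular sheaf. So it defines a generated object $Y_\varphi$ with $\Rel Y_\varphi=L^b$. The complex $\RHom_\bT(Y_\varphi,R_y)$ is $\varphi_{R_y}$. Let $G_\varphi$ be the cokernel of its transpose. It is a sheaf on the curve $f_\varphi\subset S^\circ$ where $\varphi_{R_y}$ degenerates.

Call $\varphi$ \emph{good} at $z$ if it is surjective on $N_z^+$ and injective on $M_z/N_z$ and on $Q$. Consider then the maps
$$\RHom_\bT(Y_\varphi,R_y)\leftarrow\RHom_\bT(Y_\varphi,N_y)\to\RHom_\bT(Y_\varphi,M_y)\to\RHom_\bH(Y_\varphi,M_y).$$
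Near $z$, the first is split surjective, with free kernel in degree $0$. The other two are split injective, with free cokernels in degree $1$. So $G_\varphi$ is a direct summand of $\Phi Y_\varphi$ near $z$. Completeness now gives the following.

\begin{itemize}
\item[$(*)$] Suppose that $\varphi_0$ and $\varphi$ are good at an isolated point $z$ of $f_{\varphi_0}\cap f_\varphi$. Then every element of $\sExt^1(G_{\varphi_0},G_\varphi)_z$ is induced by a class in $\Ext^1_\bT(Y_{\varphi_0},Y_\varphi)$, which induces zero at all other points where both matrices are good.
\end{itemize}

\begin{lemma}\label{unique}
If the stable factors of $R_y$ together have variation two, then only one of them, counted with multiplicity, is not constant.
\end{lemma}

\begin{proof}
Work \'etale locally at a general point $z$. If the claim fails, there is a step $R'\subset R$ of a Jordan--H\"older filtration, with non-constant factors $Z'$ of $R'$ and $Z''$ of $R/R'$ that together have variation two. Take general $\varphi\in\Delta_{Z'_z}$ and $\varphi_0\in\Delta_{Z''_z}$. By Lemma \ref{matrices} they are good at $z$, and their curves have no common component through $z$.

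The elements of $\sExt^1(G_{\varphi_0},G_\varphi)_z$ induce all linear maps $\ker\varphi_{R_z}\to\coker(\varphi_0)_{R_z}$. But a class in $\Ext^1_\bT(Y_{\varphi_0},Y_\varphi)$ respects $R'$. So it induces zero from $\ker\varphi_{R'_z}\neq0$ to $\coker(\varphi_0)_{R_z/R'_z}\neq0$. This contradicts $(*)$.
\end{proof}

\begin{lemma}\label{two}
The stable factors of $R_y$ together have variation at most one.
\end{lemma}

\begin{proof}
Otherwise let $Z_y$ be the unique non-constant factor. It is a canonical subquotient of $R_y$, and hence forms a family on $S^\circ$. For general $\varphi$, the sheaf $G_\varphi$ is the cokernel of the transpose of $\varphi_{Z_y}$. The closures of the curves $f_\varphi$ have no fixed component. After blowing up $S$ we may assume that they have no base point.

\emph{Step 1: extending the family.} Consider a prime divisor outside $S^\circ$. The generic fibre of $Z$ is a semistable representation over $\CC(S)$, of twice the dimension of $Z_y$, with an action of $\kb$. Among its $\kb$-stable lattices along the divisor, choose one on which the determinant of a general $\varphi$ has least valuation.

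The reduction of this lattice is semistable. Otherwise we could enlarge the lattice by the maximal destabilizing subrepresentation $Z'$ of the reduction, which would lower the valuation by $\theta(Z')>0$. Hence a general $\varphi$ is invertible on the lattice, by Lemma \ref{matrices}. Moreover, its space $W$ is generated by $H_1$. By the choice of $L$, we get $W=\Hom(L,E)$ for a flat quotient $E$ of $H_1\otimes\kv_1$ with regular fibres.

Thus $Z$ extends to a flat family in $\bT$ outside a finite set. Let $F_i$ and $\kw$ be the locally projective $\kb$-modules on $S$ dual to $H_i$ and $W$. For general $\varphi$ we get an exact sequence
$$0\to\kw^b\to\bigoplus F_i^{n_ia}\to G\to0 .$$
The support $f$ of $G$ is the closure of $f_\varphi$. It is nef and avoids any given finite set. By Lemma \ref{matrices}, $G$ is generically a line bundle on the reduced curve $f$, and $\varphi$ is good at all but finitely many points of $f$. Put $F=F_1$.

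\emph{Step 2: two vanishings.} Let $z$ be a general point of a component of $f$. Take a general $\varphi_0\in\Delta_{Z_z}$, with cokernel $G_0$ and support $f_0$. Since $Z$ has variation two, $z$ is isolated in $f\cap f_0$. So $(\varphi,\varphi_0)$ is a general pair of matrices. Hence $f\cap f_0$ is a finite subset of $S^\circ$, and both matrices are good at its points. The group $\Ext^1(G_0,G)$ is the sum of the local groups at these points.

By $(*)$, any composite $G_0\to P_z\to G[1]$ is induced by an extension in $\bT$. Such an extension splits on the spaces $H_i$. So the composite vanishes on each component $F\to G_0$ of the presentation of $G_0$. These components span $\Hom(F,P_z)$, by Lemma \ref{matrices}(2). Therefore every composite $F\to P_z\to G[1]$ vanishes. As $z$ varies, such composites span $H^1(f,\mathcal{H}om(F,G))$, by duality on $f$. We conclude that
$$\Ext^1(F,G)=0 .$$

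Likewise, any composite $G\to P_z\to G_0[1]$ is induced by an extension $\tilde Y$ of $Y_\varphi$ by $Y_{\varphi_0}$. A map $\Rel Y_{\varphi_0}=L^b\to\kv_1$ induces a map $G_0\to\kw^b[1]\to F[1]$. It extends to $\Rel\tilde Y$, because $\Ext^1(L,\kv_1)=0$. So $G\to P_z\to G_0[1]\to F[2]$ is zero. The maps $P_z\to F[2]$ so obtained span $\Ext^2(P_z,F)$, again by Lemma \ref{matrices}(2). By Serre duality, every map $F\to\omega\otimes G$ vanishes at $z$. As $G$ is pure,
$$\Hom(F,\omega\otimes G)=0 .$$

\emph{Step 3: Riemann--Roch.} Step 2 gives $\chi(F,\omega\otimes G)\leq0<\chi(F,G)$. Let $\rho$ be the rank of $F$. Twisting $G$ by $K_S$ adds $\rho K_S\cdot f$ to $\chi(F,G)$. Twisting twice by $J^{-1}$ adds $\rho\,C\cdot f$. The two twists by $J^{-1}$ contribute equally, since $\hom(F,P_c)=\hom(F,P_{\bar c})$ by monodromy. Hence
$$\rho\,\kappa\cdot f=\chi(F,\omega\otimes G)-\chi(F,G)<0 ,$$
which is impossible because $f$ is nef.
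\end{proof}

\begin{lemma}\label{one}
If $N_y^+$ is constant, then all stable factors of $R_y$ are constant.
\end{lemma}

\begin{proof}
Otherwise they together have variation one. They are then constant along the fibres of a rational map to a curve. Let $f\subset S^\circ$ be a general irreducible fibre. We construct an object that contradicts Lemma \ref{rigid}.

The iterated extensions in $\bT$ of the stable factors along $f$ form an abelian subcategory. It has finitely many simple objects and finite-dimensional $\Ext^1$. So its objects of bounded Loewy length are the modules over a finite-dimensional basic algebra. Divide this algebra by the common annihilator of the $R_y$ for $y\in f$, and let $\Pi$ be the free module of rank one over the quotient.

Write $N^+$ for the constant value of $N_y^+$. Pull back the extensions $N_y$, for $y\in f$, along all maps $\Pi\to R_y$, using all identifications $N_y^+\simeq N^+$. Let $\Xi\subset\Ext^1(\Pi,N^+)$ be the span of the resulting classes, and form the universal extension
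$$0\to N^+\otimes\Xi^\vee\to Y\to\Pi\to0 .$$
For $y\in f$, every element of $\Hom(Y,R_y)=\Hom(\Pi,R_y)$ lifts to $N_y$. Now $\hom(\Pi,R_y)$ counts all stable factors when $y\in f$, and at most the constant ones when $y$ is general. So $\hom(Y,M_y)=\hom(Y,N_y)$ jumps along $f$, and $\kf(Y)$ has torsion along $f$.

A class in $\Hom^1(\Phi Y,\Phi Y)$ local at $z\in S^\circ$ comes from some $\xi\in\Ext^1(Y,Y)$. For $y\neq z$, it is killed by every map $Y\to M_y$. Since $\Hom(Y,M_y/N_y)=0$, it is killed by every map $Y\to N_y$. By continuity, omitting $z$ from $f$ changes neither $\Pi$ nor $\Xi$.

Embed $\Pi$ in a finite sum $\bigoplus R_{y_j}$, with $y_j\in f\setminus\{z\}$. Every map from $Y$ to the cokernel factors through $\Pi$, and hence lifts. So $\Ext^1(Y,\Pi)$ embeds in $\bigoplus\Ext^1(Y,R_{y_j})$, where the image of $\xi$ is zero. Thus $\xi$ comes from some $\xi'\in\Ext^1(Y,N^+)\otimes\Xi^\vee$.

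Let $\varepsilon$ be one of the classes spanning $\Xi$, with its map $Y\to N_y$ for some $y\neq z$. Then $\xi'(\varepsilon)$ dies in $\Ext^1(Y,N_y)$. It is therefore the boundary of a map $Y\to R_y$, and all these boundaries vanish. So $\xi=0$. Since $Y$ depends only on $f$, this contradicts Lemma \ref{rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{constant}}
Suppose that the theorem fails. Among complete frames with $N_y$ non-constant, choose one that minimizes first $e(N_y)$ and then $e(R_y)$. The slope of $R_y$ is finite, since objects with $e=0$ are constant. Raising $t$ preserves completeness, so $N_y^+$ is constant. By Lemma \ref{one}, so are the stable factors $Z_1,\ldots,Z_s$ of $R_y$.

\emph{The family $R_y$ is constant.} Enlarge the frame at one general point $p$, as in Lemma \ref{enlarge}. Let $R_y\to R''$ be a quotient of slope $\mu$. Its dimension vector is proportional to that of $R_y$, by the choice of weights. Extend the kernel of $N_y\to R''$ to the new frame, with the largest possible space $H_{r+1}$. The new space of the quotient then has dimension
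$$\sum_i\hom(H_i(N_p),H_i(R''))-\hom(R_p,R'') .$$
The sum is proportional to $e(R'')$. By minimality, the new filtration does not subdivide $R_y$. So semistability gives
$$\hom(R_p,R'')\leq\gamma\,e(R''),\qquad\text{where }\gamma=\hom(R_p,R_y)/e(R_y).$$
If $\hom(R_p,Z_j)\neq0$, then $Z_j$ is a quotient of $R_p$ for general $p$, and hence of $R_y$. So the inequality holds for every $Z_j$, and
$$\hom(R_p,R_p)\leq\sum_j\hom(R_p,Z_j)\leq\gamma\,e(R_y)=\hom(R_p,R_y).$$
There is no jump at $y=p$, so $R_y$ is constant.

\emph{Conclusion.} Let $\kw$ be the bundle dual to $\Hom(L,E(N_y))$, and let $\kw_0\subset\kw$ be dual to $\Hom(L,E(R_y))$. Let $F_p$ be dual to $\bigoplus\Hom(H_i(N_p),H_i(N_y))$, and put $K_p=\Hom(L,\Rel N_p)$. The natural map $K_p\otimes\kw\to F_p$ has cokernel $\kf(N_p)$. Its restriction to $K_p\otimes\kw_0$ has corank $\hom(R_p,R_y)$ at $y$, which is constant. So we obtain a map of locally free modules
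$$\psi_p:K_p\otimes(\kw/\kw_0)\longrightarrow F_p/\mathrm{im}(K_p\otimes\kw_0),$$
again with cokernel $\kf(N_p)$. By Lemma \ref{point}, it satisfies the hypothesis of Lemma \ref{moving}.

Now enlarge the original frame at many general points $p_1,\ldots,p_m$. Consider the step of the new filtration that extends $N_y^+$. Its new structure map is the transpose of $\bigoplus\psi_{p_j}(y)$. By Lemma \ref{moving}, this step is not constant. Raising the threshold now contradicts the minimality of $e(N_y)$. \qed

\section{Conic bundles with $K_S+\frac12C$ pseudoeffective}\label{sec-psef}

\subsection{Gluing small subcategories}

\begin{proposition}\label{gluing}
If $(\bA,\bB)$ is a semiorthogonal pair of small subcategories, then $\langle\bA,\bB\rangle$ is small.
\end{proposition}

\begin{proof}
Let $\lambda_p:B_p\to P_p$ be the right projection to $\bB$, and $\nu_{p'}:P_{p'}\to A_{p'}[2]$ the left projection to $\bA$.

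Blow up general points $p'_j$ and $p_i$, with exceptional curves $e_j'$ and $e_i$. The sequence $(\ko_{e'_j}(-1),\bA,\bB,\ko_{e_i})$ is semiorthogonal. Mutating its outer terms inwards gives a semiorthogonal sequence $(\bA,U_j,V_i,\bB)$, with triangles
$$A_{p'_j}\to U_j\to\ko_{e_j'}(-1),\qquad V_i\to B_{p_i}\to\ko_{e_i}.$$
The $U_j$ are mutually orthogonal exceptional objects, and so are the $V_i$. A map $u:A_{p'_j}\to B_{p_i}$ with $u\nu_{p'_j}=0$ and $\lambda_{p_i}u=0$ is induced by a map $U_j\to V_i$.

Put $U=\bigoplus U_j$ and $V=\bigoplus V_i$. Then
$$\Hom^1(U,U)=\Hom^1(V,V)=\Hom^2(V,U)=0 .$$
So every class of degree one from a cone of $U^{b_0}\to V^{a_0}$ to a cone of $U^b\to V^a$ is given by a map $U^{b_0}\to V^a$. In situation (A), take the frame consisting of the radical of the projective that corresponds to $V$, and take $t$ small. This frame is complete, with $Q=0$. The object $M_y$ is the sum of $N_y$ and copies of the simple projective. By Theorem \ref{constant}, it is constant.

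Suppose now that $\langle\bA,\bB\rangle$ is not small. The right projection of a general $P_p$ to it is the cone of a map $w:Z\to B_p$, with $Z\in\bA$ and $\lambda_pw=0$. By Proposition \ref{dichotomy}, the cokernel of $H^0(w)$ contains $P_p$. So $\kk=\ker H^0(w)$ is not a subbundle of $H^0(Z)$ at $p$.

Composition with $\nu_{p'}$ identifies $\Hom(A_{p'},Z)$ with the fibre $H^0(Z)(p')$. Consider the maps corresponding to $\kk(p'_j)$. Their images span a subsheaf $\kw'\subset H^0(Z)$, which is a subbundle on $S^\circ$ because $\bA$ is small. If there are enough points $p'_j$, then $\kw'$ contains the corresponding images for every general $p'$. Hence it contains $\kk$. It follows that $w(\kw')\simeq\kw'/\kk$ is not locally free at $p$.

Let $K_p\subset\Hom(\bigoplus A_{p'_j},B_p)$ be spanned by the composites of these maps with $w$. We have just shown that Lemma \ref{moving} applies to $K_p\otimes H^0(\bigoplus A_{p'_j})\to H^0(B_p)$. The elements of $K_{p_i}$ are induced by maps $U\to V_i$. So $M_y$ is not constant if there are enough points $p_i$, a contradiction.
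\end{proof}

\subsection{Curves of positive genus}
Let $\Gamma$ be a smooth projective curve of positive genus, and let $\Phi:\Db(\Gamma)\to\bD$ be fully faithful. Since $\bD\subset\Db(X)$, the functor is of Fourier--Mukai type and its image is admissible.

\begin{proposition}\label{curve}
The image of $\Phi$ is small.
\end{proposition}

\begin{proof}
Suppose not. Then $\Phi^!P_y$ is not constant, and $\Phi\Phi^!P_y$ has the local form of Proposition \ref{dichotomy}. Split $\Phi^!P_y$ into shifts of torsion sheaves and of vector bundles. If a point in the support of the torsion moved with $y$, then $\Phi\Phi^!P_y$ would have torsion along a curve through $y$. So the torsion part is constant. After shifting $\Phi$, we are in situation (B) with a non-constant bundle $M_y=E_y$.

By Serre duality, the left adjoint of $\Phi$ sends $P_p$ to $\Phi^!P_p\otimes\omega_\Gamma^{-1}[1]$. Hence
\begin{equation}\label{left}
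\RHom(E_p\otimes\omega_\Gamma^{-1},Y)\ \text{ is a natural direct summand of }\ \RHom(P_p,\Phi Y)[1].
\end{equation}
Take $Y=E_y$ and let $p$ vary near $y$. The left side is a two-term complex. By the local form, it is a sum of free modules and at most one copy of $(x_1,x_2):\ko^2\to\ko$, placed in degrees $0,1$.

Therefore $\Hom(E_y\otimes\omega_\Gamma^{-1},E_y)$ is spanned by limits of maps $E_p\otimes\omega_\Gamma^{-1}\to E_y$ with $p$ general. This space contains $H^0(\omega_\Gamma)$, and $\omega_\Gamma$ is globally generated. So for enough general points $p_j$, the general $E_y$ is generated by maps from
$$\kv_1=V_1=\bigoplus E_{p_j}\otimes\omega_\Gamma^{-1}.$$

Take this frame, with $t$ small, so that $N_y=M_y$. Let $Y_0,Y\in\bT$. A local class is an element of $\Ext^1(E(Y_0),E(Y))$, since $\Phi$ is fully faithful. If it is local at a point other than the $p_j$, then it vanishes on $H_1(Y_0)\otimes\kv_1$, by \eqref{left}. So it comes from $\Ext^1_\bT(Y_0,Y)$. The frame is thus complete, with $Q=0$. By Theorem \ref{constant}, $E_y$ is constant, a contradiction.
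\end{proof}

\begin{proposition}\label{half}
Let $\bB$ be small, and let $\tilde C_1$ be a component of $\tilde C$ of positive geometric genus. Then the right projection $B_c$ of $P_c$ to $\bB$ is independent of the general point $c\in\tilde C_1$.
\end{proposition}

\begin{proof}
Let $z\in C_1\subset C$ be the images of $c$ and $\tilde C_1$. The map $\lambda:B_c\to P_c$ identifies $\Hom^1(B_c,B_c)$ with $\Hom^1(B_c,P_c)$. So classes local at points other than $z$ vanish.

Suppose that a cohomology sheaf of $B_c$ has torsion along $C_1$. The order $\kb$ is hereditary at the generic point of $C_1$, so we can argue as in Lemma \ref{rigid}, with $J$ in place of $I$. We obtain a nonzero bundle $G$ on the normalization of $\tilde C_1$ with $H^1(\sEnd\,G)=0$. This is impossible in positive genus.

As $\bB$ is small, $B_c$ therefore has locally projective cohomology on a punctured neighbourhood of $z$. If this also holds at $z$, then $\lambda$ extends to nearby points of $\tilde C_1$, and we are done. Suppose that it does not.

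Choose formal coordinates $(\tau^2,x)$ at $z$, with $C$ given by $\tau^2=0$. Modules over the completion of $\kb$ are the same as $\ZZ/2$-graded $\CC[[\tau,x]]$-modules, with $\tau$ odd and $P_c$ even. Let $K$ be the complex corresponding to $B_c$. On the punctured spectrum it is a sum of shifted free modules, so it has a connection there.

It follows that, for each even vector field $v$, the Atiyah class $\mathrm{at}(v)\in\Hom^1(K,K)$ comes from a class local at $z$. The composite of this class with $\lambda$ is $v(0)\lambda$. So $\mathrm{at}(v)=0$ if $v(0)=0$, while $\mathrm{at}(\partial_x)$ is the Kodaira--Spencer class of the family $B_c$. Consequently, the isomorphism class of $K$ depends neither on the coordinates nor on the general point $c\in\tilde C_1$.

Now $\bar c$ also lies on $\tilde C_1$. So $B_{\bar c}$ corresponds to $K$ with the opposite grading. Thus $B_c\oplus B_{\bar c}$ is, formally at $z$, induced from the ungraded complex $K$. Translate $K$ by $\tau\mapsto\tau+s$. The connection trivializes this formal deformation on the punctured spectrum. So the induced deformation glues with the trivial one on $S\setminus\{z\}$.

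By Grothendieck's existence theorem, we obtain a deformation of $B_c\oplus B_{\bar c}$ over $\CC[[s]]$. Its generic fibre lies in the base change of $\bB$, since this is an open condition. But its cohomology is not locally free at the point $(s^2,0)$. As $z$ is general on $C_1$, this point lies over the open set in the definition of smallness, a contradiction.
\end{proof}

\begin{theorem}\label{psef}
If $\kappa$ is pseudoeffective, then $\bD$ has no full exceptional collection and does not contain the derived category of a curve of positive genus.
\end{theorem}

\begin{proof}
An exceptional object generates a small subcategory, whereas $\bD$ is not small. So the first claim follows from Proposition \ref{gluing}.

Suppose that $\Phi:\Db(\Gamma)\to\bD\subset\Db(X)$ is fully faithful, with $g(\Gamma)>0$. The algebraically trivial part of $K_0(X)_\QQ$ is concentrated in codimension two, as $X$ is rationally connected. It is spanned by differences of lines in fibres of $\pi$, taken over general points of the same component of $\tilde C$ (\cite{Bea,Bel}; see \cite[\S3.2]{BB}). The projection to $\bD$ of the structure sheaf of the line over $c$ has a class that is a fixed combination of $[P_c]$ and $[P_{\bar c}]$.

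The class $[\Phi^!P_c]\in K_0(\Gamma)$ is generically constant on each component of $\tilde C$. This is clear on rational components, and follows from Propositions \ref{curve} and \ref{half} on the others. So $\Phi^!$ kills all algebraically trivial classes. But $\Phi^!\Phi$ is the identity on $\mathrm{Pic}^0(\Gamma)_\QQ\neq0$, a contradiction.
\end{proof}

\section{Rational conic bundles}\label{sec-rat}

We drop the assumption on $\kappa$. We shall use the following known results.

\begin{itemize}
\item[(a)] If $|2K_S+C|=\emptyset$, then either $X$ is rational, or $C$ is connected of arithmetic genus $6$ and $X$ is birational to a smooth cubic threefold; see \cite[\S1]{Pr}.
\item[(b)] Let $C$ be connected. A fully faithful functor $\Db(\Gamma)\to\bD$ makes $J(\Gamma)$ a principally polarized factor of $J(X)$. A decomposition as in Theorem \ref{main2} gives $J(X)=\bigoplus J(\Gamma_i)$ \cite[Prop.~4.4, Thm.~1.1]{BB}.
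\item[(c)] Such a decomposition exists if $S=\PP^2$ and $X$ is rational. It also exists if $S$ is a Hirzebruch surface and $C$ has degree $2$ or $3$ on the fibres of the ruling \cite[\S\S5--6]{BB}.
\item[(d)] If $X$ is rational, then $|2K_S+C|=\emptyset$ \cite[Thm.~A]{CKPZ}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main1} and of the ``if'' part of Theorem \ref{main2}]
Recall that $\Db(\PP^1)$ has a full exceptional collection. So under either hypothesis, Theorem \ref{psef} shows that $\kappa$ is not pseudoeffective. In particular, $|2K_S+C|=\emptyset$.

Suppose that $X$ is not rational. By (a), it is birational to a smooth cubic threefold, and $\dim J(X)=p_a(C)-1=5$. The intermediate Jacobian of the cubic has dimension $5$, is indecomposable, and is not the Jacobian of a curve. It is therefore a factor of $J(X)$ \cite{CG}, and hence equal to $J(X)$. This contradicts (b).
\end{proof}

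\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main2}]
Let $X$ be rational. Run the minimal model program for the order $\kb_0$ \cite{CI1}. It contracts $(-1)$-curves and keeps the order terminal. It ends with a standard conic bundle $X_0\to S_0$, birational to $X$, in one of three cases: $\kappa_0$ is nef, or $S_0=\PP^2$, or $S_0=\FF_n$ and $C_0$ has degree at most $3$ on the fibres.

In the first case, $h^2(2K_{S_0}+C_0)=h^0(-K_{S_0}-C_0)=0$, and
$$\chi(2K_{S_0}+C_0)=1+\kappa_0\cdot(\kappa_0+\tfrac12C_0)\geq1 .$$
Then $|2K_S+C|\neq\emptyset$ by Lemma \ref{blowup}, contrary to (d).

In the third case the degree is $2$ or $3$, since a tree of smooth rational curves is not a discriminant. So in both remaining cases, (c) gives the required decomposition on $S_0$. Lemma \ref{blowup} adds one exceptional object for each blow-up in $S\to S_0$, and the resulting terminal order on $S$ is Morita equivalent to $\kb_0$. It remains to mutate the new exceptional objects to the right.
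\end{proof}

\end{document}
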